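# Stable homotopy classes which are not monopole invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The simple type theorem of He, Li and Wang gives a lower bound for the Adams–Novikov filtration of the stable cohomotopy invariant of a four-manifold. In particular, the Hopf maps $\nu$ and $\sigma$ never occur as the nonequivariant invariant.

## 1. Introduction

Which stable maps come from four-manifolds? Let $X$ be a closed, connected, oriented smooth four-manifold with $b_1(X)=0$, equipped with a $spin^c$-structure. Write $b=b_2^+(X)$, let $d$ be the complex index of the Dirac operator, and put
$$k=2d-b.$$
The moduli space of monopoles has expected dimension $k-1$. The invariant of Bauer and Furuta [BF] is a stable map
$$[\mu_X]:S^{d\mathbb C}\to S^b,$$
equivariant for the circle group $\mathbb T$. Forgetting the action gives an element $\beta(X)$ of the stable stem $\pi_k^s$.

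Bauer [B] realized the powers $\eta,\eta^2,\eta^3$ of the Hopf map in this way, by taking connected sums. He asked whether anything else occurs, and suggested the class associated to $\nu:S^7\to S^4$ as a candidate. It does not occur. This follows from a general estimate.

If $b>0$ and $d>0$, then $[\mu_X]$ is represented by a class in $\pi^{b-1}(\mathbb CP^{d-1}_+)$, which is unique for $b>1$. If $b>0$ and $d\le 0$, then $[\mu_X]$ vanishes.

**Theorem 1.1.** *Let $X=X_1\#\cdots\#X_n$, $n\ge1$, where each summand has $b_1=0$ and $b_2^+>0$. Suppose that the expected dimension is positive for $r$ of the summands. Then $[\mu_X]$ vanishes or has a representative of Adams–Novikov filtration at least $n+r-1$. The filtration of $\beta(X)$ is at least $n+r$.*

The bound is attained by the connected sum of $n\le3$ copies of the K3-surface with its spin structure. The case $n=1$ applies to every manifold with $b_1=0$ and $b_2^+>0$.

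**Corollary 1.2.** *If $k\ge3$ is odd, the complex $e$-invariant of $\beta(X)$ vanishes. In particular:*

1. *Neither $\nu$ nor $\sigma$ is of the form $\beta(X)$. Nor is any element of order greater than two in the image of $J$.*
2. *If $1\le k\le7$, then $\beta(X)$ is $0$ or $\eta^k$, with the one possible exception $\beta(X)=\nu^2$.*

The quaternionic Hopf map $\mathbb H^2\to\mathbb R^5$ is $\mathbb T$-invariant, and so defines a stable $\mathbb T$-map $S^{4\mathbb C}\to S^5$. By 1.2 this map is not the invariant of any four-manifold.

For decomposable manifolds one can say more about the equivariant invariant. Given $\gamma\in\pi^s_{k-1}$, let $t(\gamma)$ be the class represented by
$$\mathbb CP^{d-1}_+\longrightarrow S^{2d-2}\xrightarrow{\ \gamma\ }S^{b-1}.$$

**Corollary 1.3.** *Let $X=X_1\#X_2$, where both summands have $b_2^+>0$.*

1. *If $k\ge3$, then $[\mu_X]$ has a representative of filtration at least two.*
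2. *If $1\le k\le6$, then $[\mu_X]$ is an integer multiple of $t(\eta^{k-1})$. In particular it vanishes in expected dimensions four and five.*

In contrast to [B], the summands are not assumed to be almost complex.

**Corollary 1.4.** *Let $p$ be an odd prime.*

1. *If $0<k<2p(p-1)-2$, then $\beta(X)$ has no $p$-primary component.*
2. *If $b\ge3$ is odd and $0<k-1<2p(p-1)-2$, then $[\mu_X]$ has finite order prime to $p$.*

The deep input is the simple type theorem in the recent preprint [HLW], on which all of these statements depend. Liu and Qin [LQ] noted that this theorem makes the cohomotopy invariant a torsion class in positive expected dimension, and used it to sharpen the $10/8$-inequality. Their observation is the case $b\ge3$ of Lemma 3.1 below. The use of $e$-invariants to study circle bundles over framed manifolds is classical, see [LS]. What is added here is the filtration estimate and its consequences for the realization problem.

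These results fall short of solving Bauer's problem, and their deduction from [HLW] is elementary. They leave open whether an indecomposable manifold can realize a torsion class such as $t(\nu)$. They say nothing about the other problem in [B], on stabilization by K3-surfaces.

## 2. The setup

All manifolds are as in the introduction. Braces denote groups of stable maps. For $d\ge1$ put
$$Q_d=S^{d\mathbb C}/S^0,\qquad P_d=Q_d/\mathbb T=\Sigma(\mathbb CP^{d-1}_+).$$
The action on $Q_d$ is free away from the base point. The cells of $P_d$ have the odd dimensions $1,3,\dots,2d-1$. Pulling back along the orbit map identifies
$$\{Q_d,S^b\}^{\mathbb T}\cong\{P_d,S^b\}=\pi^{b-1}(\mathbb CP^{d-1}_+),$$
compare [BF, 3.4].

If a representation $V$ has a nonzero fixed vector, then $\{S^0,S^V\}^{\mathbb T}=0$ by connectivity. For $b\ge1$ this has two consequences. First, $[\mu_X]=0$ if $d\le0$. Second, for $d\ge1$ the cofibre sequence $S^0\to S^{d\mathbb C}\to Q_d$ gives an exact sequence
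$$\{S^1,S^b\}^{\mathbb T}\longrightarrow\{P_d,S^b\}\longrightarrow\{S^{d\mathbb C},S^b\}^{\mathbb T}\longrightarrow0. \tag{1}$$
A *representative* of $[\mu_X]$ is a preimage $a:P_d\to S^b$ in this sequence. It is unique if $b\ge2$. Forgetting the action, one has
$$\beta(X)=a\circ q,\qquad\text{where } q:S^{2d}\to Q_d\to P_d. \tag{2}$$

Four results from gauge theory will be used.

- **Comparison** [BF, 3.3 and 3.4]. If $b\ge3$ is odd and $k\ge1$, the Hurewicz image of $a$ in $H^{b-1}(\mathbb CP^{d-1};\mathbb Z)\cong\mathbb Z$ is the Seiberg–Witten invariant, up to sign.
- **Connected sums** [B, 1.1]. $[\mu_{X_1\#X_2}]=[\mu_{X_1}]\wedge[\mu_{X_2}]$. The numbers $b$, $d$ and $k$ are additive.
- **Definite manifolds** [B, 4.1]. If $b=0$, then $d\le0$. Thus $k\ge1$ implies $b\ge1$ and $d\ge1$.
- **Simple type** [HLW, Corollary 1.3]. If $b>1$, the Seiberg–Witten invariant of every $spin^c$-structure of positive expected dimension vanishes.

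Call a stable map $f:A\to B$ *$MU$-null* if the composition $A\to B\to MU\wedge B$ is null. A map has Adams–Novikov filtration at least $s$ if it is a composition of $s$ such maps. If $f$ is $MU$-null, so is $f\wedge\mathrm{id}$. Hence lower bounds for the filtration add under smash products as well as under composition.

Since $MU_*$ is concentrated in even degrees, induction over cells gives the following.

**Lemma 2.1.** *Let $A$ and $B$ be finite complexes. Suppose that, apart from base points, one has only even cells and the other only odd cells. Then every stable map $A\to B$ is $MU$-null.* ∎

## 3. Proof of the filtration theorem

There are two sources of filtration. Each summand of positive expected dimension contributes one unit, and so does each neck.

**Lemma 3.1.** *If $k\ge2$, then $[\mu_X]$ has a representative of finite order. Any representative of finite order is $MU$-null.*

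*Proof.* The group $\pi^{b-1}(\mathbb CP^{d-1}_+)$ is finitely generated, and the Hurewicz map to $H^{b-1}(\mathbb CP^{d-1};\mathbb Z)$ is a rational isomorphism. So it suffices to find a representative with zero Hurewicz image.

If $b$ is even, the cohomology group vanishes.

If $b\ge3$ is odd, the Hurewicz image is the Seiberg–Witten invariant up to sign. The expected dimension $k-1$ is positive, so the simple type theorem applies.

If $b=1$, the unit of $\pi^0(\mathbb CP^{d-1}_+)$ is the image of the identity of $S^1$ in (1). Its Hurewicz image generates $H^0$. Subtracting a suitable multiple of it from any representative gives the one required.

Finally, $MU^{b-1}(\mathbb CP^{d-1})$ is torsion free. A class of finite order therefore has zero image in it. ∎

**Lemma 3.2.** *Let $a_i:P_{d_i}\to S^{m_i}$ represent stable $\mathbb T$-maps $f_i:S^{d_i\mathbb C}\to S^{m_i}$, for $i=1,2$ and $d_i\ge1$. Then $f_1\wedge f_2$ has a representative*
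$$P_{d_1+d_2}\xrightarrow{\ \rho\ }P_{d_1}\wedge P_{d_2}\xrightarrow{\ a_1\wedge a_2\ }S^{m_1+m_2}$$
*in which $\rho$ is $MU$-null.*

*Proof.* By the definition of representatives, $f_1\wedge f_2$ is the composition of $a_1\wedge a_2$ with the map
$$S^{d_1\mathbb C}\wedge S^{d_2\mathbb C}\longrightarrow Q_{d_1}\wedge Q_{d_2}\longrightarrow P_{d_1}\wedge P_{d_2}.$$
This map is invariant under the diagonal circle and sends both fixed points to the base point. It thus descends to a map $\rho$ on $P_{d_1+d_2}$. The source of $\rho$ has odd cells and its target has even cells, so 2.1 applies. ∎

*Proof (of 1.1).* If some summand has $d_i\le0$, then its invariant vanishes, and so do $[\mu_X]$ and $\beta(X)$.

Otherwise choose representatives $a_i$ for the summands. By 3.1, the $r$ representatives belonging to summands with $k_i\ge2$ can be taken $MU$-null. Apply the connected sum theorem and 3.2 a total of $n-1$ times. The result is a representative $a$ of $[\mu_X]$ of filtration at least $r+n-1$.

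The map $q$ in (2) goes from an even sphere to a complex with odd cells. It is $MU$-null by 2.1, so $\beta(X)=a\circ q$ has filtration at least $r+n$. ∎

## 4. Applications and Problems

The facts about low stems used below are in [T] and [R]. Those about the $e$-invariant are in [A].

*Proof (of 1.2).* The vanishing of the $e$-invariant is a general property of maps of filtration two. Here is a direct argument in the case at hand.

Since $k$ is odd, so is $b$. Choose a representative $a$ of finite order by 3.1. The factorization (2) gives a stable map of mapping cones
$$\varphi:C_q\to C_{\beta(X)},$$
which restricts to $a$ on $P_d$ and has degree one on the top cell. Both cones have only odd cells. After one suspension all cells are even, and the reduced $K$-groups of these complexes and of $P_d$ are torsion free.

Let $\xi\in\tilde K(\Sigma C_{\beta(X)})$ restrict to the Bott generator on the bottom cell. Then
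$$\mathrm{ch}\,\xi=x+e\,y,$$
where $x$ and $y$ are the integral classes of the two cells. The complex $e$-invariant is $e$ modulo $\mathbb Z$.

As $a$ has finite order, $\varphi^*\xi$ restricts to zero on $\Sigma P_d$. So $\varphi^*\xi$ is an integer multiple of the Bott class of the top cell. The top-dimensional component of its Chern character is $e\,\varphi^*y$, and $\varphi^*y$ is a generator. Hence $e$ is an integer.

The complex $e$-invariant is injective on the image of $J$ in the stems $8j+7$. In the stems $8j+3$ its kernel on that image has order two. In all other stems the image of $J$ has order at most two. This proves the first assertion, since $\nu$ and $\sigma$ generate the image of $J$ in $\pi_3^s\cong\mathbb Z/24$ and $\pi^s_7\cong\mathbb Z/240$.

For the second assertion, $\pi^s_1$ and $\pi_2^s$ are generated by $\eta$ and $\eta^2$. The kernel of $e$ on $\pi_3^s$ is generated by $12\nu=\eta^3$. The fourth and fifth stems vanish, $\pi_6^s=\{0,\nu^2\}$, and $e$ is injective on all of $\pi_7^s$. ∎

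The statement on decomposable manifolds needs two remarks about classes carried by the top cell.

**Lemma 4.1.** *If $b\ge1$ and $k\le0$, then $[\mu_X]=0$. If $1\le k\le3$, then $[\mu_X]=t(m\eta^{k-1})$ for some integer $m$.*

*Proof.* We may assume $d\ge1$. If $k\le0$, then $\mathbb CP^{d-1}$ has dimension less than $b-1$, and the first statement follows.

Now let $1\le k\le3$. The subcomplex $\mathbb CP^{d-2}$, empty if $d=1$, has dimension $b+k-4$. For $k\le2$ every representative vanishes on it for dimension reasons. For $k=3$ the restriction to it is determined by its Hurewicz image, by Hopf's theorem. It therefore vanishes for a representative of finite order.

In each case a representative factors through the top cell, by an element of $\pi^s_{k-1}$. This group is generated by $\eta^{k-1}$. ∎

**Lemma 4.2.** *If $[\mu_{X_1}]=t(\gamma)$ and $d_1,d_2\ge1$, then*
$$[\mu_{X_1\#X_2}]=\pm\,t(\gamma\cdot\beta(X_2)).$$

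*Proof.* The class $t(\gamma)$ is the composition of the collapse map
$$S^{d_1\mathbb C}\to S^{d_1\mathbb C}/S^{(d_1-1)\mathbb C}\cong\mathbb T_+\wedge S^{2d_1-1}$$
with the $\mathbb T$-map adjoint to $\gamma$. Smashing the collapse map with $S^{d_2\mathbb C}$ gives the corresponding collapse map for $d=d_1+d_2$, with target
$$\mathbb T_+\wedge S^{2d_1-1}\wedge S^{d_2\mathbb C}\cong\mathbb T_+\wedge S^{2d-1}.$$
A $\mathbb T$-map out of this induced space is determined by its restriction to the sphere over $1\in\mathbb T$. For the smash product with $[\mu_{X_2}]$, this restriction is $\gamma\wedge\beta(X_2)$. ∎

*Proof (of 1.3).* We may assume $[\mu_X]\neq0$. By 4.1 and the connected sum theorem, both summands have $k_i\ge1$. Order them so that $k_1\le k_2$.

If $k\ge3$, then $k_2\ge2$. So 1.1 applies with $n=2$ and $r\ge1$, which proves the first statement.

If $k\le6$, then $k_1\le3$ and $k_2\le5$. By 4.1, $[\mu_{X_1}]=t(m\eta^{k_1-1})$. By 1.2, $\beta(X_2)$ is a multiple of $\eta^{k_2}$. Now 4.2 shows that $[\mu_X]$ is a multiple of $t(\eta^{k-1})$. For $k=5,6$ this vanishes, because $\eta^4=0$. ∎

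*Proof (of 1.4).* In positive stems below $2p(p-1)-2$, the $p$-primary part of $\pi_*^s$ lies in odd degrees and is detected by the complex $e$-invariant. The first statement thus follows from 1.2.

For the second, consider the Atiyah–Hirzebruch spectral sequence for $\pi^{b-1}(\mathbb CP^{d-1})$. Since $b$ is odd, only the even stems between $0$ and $k-1$ contribute. After localization at $p$ only the zero stem remains, so the group has no $p$-torsion. The invariant has finite order by 3.1. ∎

The exception in 1.2 cannot be removed by the present method. Compose the equivariant Hopf map $S^{4\mathbb C}\to S^5$ with the stable map $\nu:S^5\to S^2$, on which $\mathbb T$ acts trivially. The result lies in the finite group $\pi^1(\mathbb CP^3)$, so it is compatible with simple type. Its underlying nonequivariant class is $\nu^2$.

The first undecided cases of Bauer's question are the following.

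**Problem 4.3.** Is there a four-manifold with $b_1=0$ whose invariant in expected dimension three is not a multiple of $t(\eta^3)$? By 1.3, such a manifold is not a connected sum of two manifolds with $b_2^+>0$.

**Problem 4.4.** Is there a four-manifold with $\beta(X)=\nu^2$?
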